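\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\CP{{\mathbb{CP}}}
\def\CPb{\overline{\mathbb{CP}}{}^2}
\def\cC{{\mathcal C}}
\def\sS{{\mathcal S}}
\def\mM{{\mathcal M}}
\def\pP{{\mathcal P}}
\def\p{\partial}

\begin{document}

\title[Perfect and minimal invariant Morse functions]
{Perfect and minimal Morse functions on manifolds with semi-free circle action.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed simply-connected manifold with a semi-free circle action and arbitrary fixed set $F$. We show that $M$ has a perfect invariant Morse-Smale function if and only if the action is torsion-free and $F$ has a perfect Morse function. Two cases are excluded: $\dim M=5$, where any exotic $4$-sphere gives a counterexample, and $\dim M=6$ with $\dim F=4$, where we give a counterexample. For $\dim M\geq 7$ we find, with no condition on torsion or on $F$, the least number of critical circles of an invariant Morse function with prescribed normal indices along $F$.
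\end{abstract}

\maketitle

\section{Introduction.}

On a closed simply-connected manifold of dimension other than $4$, the integral Morse inequalities are sharp. This is due to Smale \cite{sm} in dimensions at least $6$, to Barden \cite{ba} in dimension $5$ and to Perelman \cite{mt} in dimension $3$. Less is known when a group acts. Invariant Morse functions always exist \cite{was}, and after a modification of Mayer \cite{may} they can be made Morse-Smale, as Bao, Huq and Ning \cite{bhn} recently showed. These results do not control the number of critical orbits.

Moment maps are equivariantly perfect \cite{ab}. Starting from this example, Kogan \cite{ko} constructed a perfect invariant Morse-Smale function for a semi-free circle action on a closed simply-connected manifold under three assumptions: the fixed set is finite, the dimension is at least $8$, and the action is torsion-free. Repov\v{s} and Sharko \cite{rs}, again for finite fixed sets, found the minimal numbers of critical circles of certain indices.

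Our first theorem allows any fixed set and covers low dimensions. The terminology is explained in Section~\ref{definitions}.

\begin{theorem}\label{perfect}
Let $M$ be a closed simply-connected manifold with a semi-free circle action and fixed set $F$. Assume that $\dim M\neq5$, and that $F$ has no $4$-dimensional component if $\dim M=6$. Then $M$ has a perfect invariant Morse-Smale function if and only if the action is torsion-free and $F$ has a perfect Morse function.
\end{theorem}

In particular, Kogan's theorem holds in every even dimension. We show that Theorem~\ref{perfect} fails in the excluded $6$-dimensional case, that it fails in dimension $5$ if there is an exotic $4$-sphere, and that it fails for actions which are not semi-free.

The second theorem drops the conditions on torsion and on $F$. A \emph{state} $\kappa$ prescribes, for each component of $F$, the number of complex normal directions in which the function decreases. We attach to it homology groups $I_j$, of rank $\beta_j$ and with $\tau_j$ torsion generators, and two integers $e(\kappa),e(\kappa^*)\geq0$. These integers vanish when, for instance, the components of $F$ are simply-connected.

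\begin{theorem}\label{minimal}
Let $M$ be a closed simply-connected manifold of dimension at least $7$ with a semi-free circle action, and let $\kappa$ be any state. The least number of critical circles of an invariant Morse function of state $\kappa$ is
$$
\sum_j(\beta_j+2\tau_j)+2e(\kappa)+2e(\kappa^*).
$$
\end{theorem}

For finite $F$ we obtain the complete list of Morse polynomials (Corollary~\ref{list}). The same list is correct in dimension $6$ outside an explicit family of states. Within that family there is a further obstruction, which comes from gauge theory (Theorem~\ref{low}).

Kogan's method cancels a circle by changing the index of a fixed point. We keep the fixed points as they are and use two observations. First, equivariant homology can be truncated along $F$ so that fixed critical points contribute nothing to it. Second, the circles of any two adjacent indices can be gathered in a band with no fixed critical points, where ordinary handle theory applies.

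Several ideas are borrowed. The truncation imitates intersection homology \cite{gm} of the orbit space; see \cite{ps} for the role of that theory in circle actions. The word ``state'' comes from \cite{rs}. If each fixed component is a normal minimum or maximum, the problem concerns a manifold with boundary, and in high dimensions it belongs to the theory of Smale and Sharko \cite{sm,sh}. The number $e(\kappa)$ is modelled on Sharko's count of $2$-handles. The $6$-dimensional argument follows the strategy of Barden and rests on theorems of Wall \cite{w1,w2} and Kreck \cite{kr}. Its exceptions reflect the discovery of Friedman and Morgan \cite{fm} that for $k\geq10$ not every isometry of $H_2(\CP^2\#k\CPb)$ comes from a diffeomorphism.

Section~\ref{definitions} gives the definitions and the precise results. Section~\ref{generic} constructs the bands, Section~\ref{cancellation} collects the handle theory used in them, and Section~\ref{homology} relates critical circles to the groups $I_j$. The main theorems are proved in Section~\ref{proofs}, and Section~\ref{examples} contains the counterexamples. Our reference for classical Morse theory is \cite{m}.

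\section{Definitions and Main Results.}\label{definitions}

Unless stated otherwise, $M$ is a closed, connected, simply-connected manifold of dimension $m+1$ with a nontrivial smooth $S^1$ action which is \emph{semi-free}, that is, free on the complement of the fixed set $F$. The normal bundle of $F$ is a complex vector bundle on which $S^1$ acts by scalars. Its rank is a locally constant function $r\geq1$ on $F$. The orbit space $Q=M/S^1$ is simply-connected, because paths lift to $M$ and orbits are connected. Homology has integer coefficients, and $b_j$ denotes a Betti number.

An \emph{invariant Morse function} is an invariant function $f$ whose Hessian is nondegenerate in the directions normal to each critical orbit. A critical orbit is either a \emph{critical circle}, which is a nondegenerate critical point in the $m$-manifold $(M-F)/S^1$ and has the corresponding index, or a critical point $p$ of $f|_F$. In the second case there is, by \cite{was}, a \emph{standard chart} in $\RR^i\times\RR^{i'}\times\CC^k\times\CC^{r-k}$ in which
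$$
f=f(p)-|x|^2+|x'|^2-|z|^2+|z'|^2 .
$$
The index of $p$ is $\sigma(p)=i+2k$, and $k$ is its \emph{normal index}. We write $M_{\leq a}$, $M_a$, $M_{[a,b]}$ for preimages under $f$, and likewise for $Q$.

Let $c_j$ be the number of critical circles of index $j$, and put
$$
\cC_f=\sum_jc_jt^j,\qquad \mM_f=\cC_f+\sum_p\frac{t^{\sigma(p)}}{1-t^2},\qquad \pP=\sum_j\operatorname{rank}H_j^{S^1}(M)\,t^j ,
$$
where $p$ runs over the fixed critical points. As in \cite{ko}, $f$ is \emph{perfect} if $\mM_f=\pP$, and the action is \emph{torsion-free} if $H^*_{S^1}(M)$, or equivalently $H_*^{S^1}(M)$, has no $\ZZ$-torsion. A Morse function on $F$ is perfect if it has $\sum_jb_j(F)$ critical points.

A \emph{gradient-like field} is an invariant vector field $\xi$ with $\xi(f)<0$ off the critical set, which is the Euclidean descending gradient in a standard chart at each critical orbit (at a circle, after projection to $Q$). We call $f$ \emph{Morse-Smale} if it has such a field whose stable and unstable manifolds are all transverse.

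A \emph{state} is a locally constant function $\kappa:F\to\ZZ$ with $0\leq\kappa\leq r$. The function $f$ \emph{has state $\kappa$} if each fixed critical point $p$ has normal index $\kappa(p)$. Then $-f$ has state $\kappa^*=r-\kappa$. When $F$ is finite, every $f$ has a state. A component of $F$ is \emph{attracting} if $\kappa=0$ on it, \emph{repelling} if $\kappa=r$, and \emph{intermediate} otherwise. Set $F_i=\{\kappa\leq i\}$.

For an invariant set $A\subset M$, the space $(A\times S^\infty)/S^1$ contains $(A\cap F)\times\CP^\infty$. Fix singular cycles $\zeta_i$ generating $H_{2i}(\CP^\infty)$. Define $I_*(A)$ to be the homology of the mapping cone of
$$
\bigoplus_{i\geq0}C_{*-2i}(A\cap F_i)\longrightarrow C_*\big((A\times S^\infty)/S^1\big),\qquad (y_i)\mapsto\sum y_i\times\zeta_i .
$$
The groups $I_*(A,B)$ of a pair are defined in the same way. They have the usual exact sequences of pairs and triples, and fit into the exact sequence
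\begin{equation}\label{sequence}
\dots\to\bigoplus_iH_{j-2i}(A\cap F_i,B\cap F_i)\to H_j^{S^1}(A,B)\to I_j(A,B)\to\dots
\end{equation}
Write $I_j=I_j(M)$. Let $\beta_j$ be its rank and $\tau_j$ the least number of generators of its torsion subgroup, and put
$$
\sS_\kappa=\sum_j\beta_jt^j+(1+t)\sum_j\tau_jt^j .
$$
The following is the analogue of Pitcher's inequalities \cite{pi}.

\begin{theorem}\label{inequalities}
If $f$ has state $\kappa$, then $\cC_f=\sS_\kappa+(1+t)q$, where $q$ is a polynomial of degree less than $m$ with nonnegative integer coefficients.
\end{theorem}

Fundamental groups give one more constraint. Let $G$ be a group, $H$ an abelian group and $\p:H\to G/[G,G]$ a surjection. A \emph{generating system} is a family of pairs $(\gamma_i,x_i)\in G\times H$ with $\p x_i=[\gamma_i]$, such that the $\gamma_i$ normally generate $G$ and the $x_i$ generate $H$. Let $w(G,H)$ be the least size of such a family.

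Let $G_\kappa$ be the free product of the fundamental groups of the components of $F_0$. Since $H_1^{S^1}(M)=0$, the sequence (\ref{sequence}) gives a surjection $\p:I_2\to H_1(F_0)$ onto the abelianization of $G_\kappa$. Define
$$
e(\kappa)=w(G_\kappa,I_2)-\beta_2-\tau_2\ \geq 0 .
$$
Then
\begin{equation}\label{excess}
e(\kappa)=0\quad\text{if $G_\kappa$ is generated by $b_1(F_0)$ elements.}
\end{equation}
Indeed, such generators $\gamma_i$ give a basis of $H_1(F_0)$, so that $I_2\cong H_1(F_0)\oplus\ker\p$. Take the pairs $(\gamma_i,x_i)$ with any lifts $x_i$, and the pairs $(1,x)$ with $x$ in a smallest generating set of $\ker\p$.

A polynomial is \emph{realized in the state $\kappa$} if, for every Morse function $g$ on $F$, it equals $\cC_f$ for some $f$ of state $\kappa$ such that $f|_F$ has the same critical points and indices as $g$. Here is the precise form of Theorem~\ref{minimal}.

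\begin{theorem}\label{high}
Let $\dim M\geq7$. In every state $\kappa$ the polynomial
$$
\sS_\kappa+(1+t)\big(e(\kappa)t^2+e(\kappa^*)t^{m-3}\big)
$$
is realized, and no function of state $\kappa$ has fewer critical circles in total.
\end{theorem}

For $\dim M=6$ we need more notation. Orient $M$. Give an isolated fixed point $p$ the sign $\epsilon(p)=1$ if the complex orientation of $T_pM$ is the chosen one, and $\epsilon(p)=-1$ otherwise. Let $n_\pm$ be the number of isolated fixed points with $\kappa\leq1$ and sign $\pm1$. Let $s$ be the number of attracting surfaces, and put $h=s+\beta_2+\tau_2-b_1(F_0)$. Call $\kappa$ \emph{exceptional} if one of the numbers $n_++h$, $n_-+h$ equals $1$ and the other is at least $10$.

\begin{theorem}\label{low}
{\rm(a)} If $\dim M\leq4$, then $\sS_\kappa$ is realized in every state.

{\rm(b)} Let $\dim M=6$, and let each component of $F$ be a point or an attracting or repelling surface. Then $\sS_\kappa+t^2+t^3$ is realized. If $\kappa$ is not exceptional, then $\sS_\kappa$ is realized.

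{\rm(c)} For every $k\geq10$ there are a $6$-manifold $M$ with $2k+2$ fixed points and a state with $(n_+,n_-,h)=(1,k,0)$ in which $\sS_\kappa=0$ is not realized.
\end{theorem}

\begin{corollary}\label{list}
Let $F$ be finite and $\dim M\neq5$. If $\dim M=6$, let $\kappa$ be non-exceptional. Then the polynomials $\cC_f$ of the invariant Morse-Smale functions of state $\kappa$ are exactly those allowed by Theorem~\ref{inequalities}. In particular, there is such a function without critical circles if and only if $H^{S^1}_{\rm odd}(M)=0$ and, for every $j$, the classes $p\times\zeta_j$ with $\kappa(p)\leq j$ form a basis of $H^{S^1}_{2j}(M)$.
\end{corollary}

\section{Existence of generic gradient-like fields.}\label{generic}

The first two lemmas are routine; compare \cite[Section 3]{ko} and \cite{bhn}.

\begin{lemma}\label{start}
For every state $\kappa$ and Morse function $g$ on $F$, there is an invariant Morse function $f$ of state $\kappa$ such that $f|_F$ has the critical points and indices of $g$. One can arrange that a tubular neighborhood of the attracting components is a sublevel set, and a tubular neighborhood of the repelling components is a superlevel set.
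\end{lemma}

\begin{proof}
Identify a neighborhood of $F$ with the unit normal disc bundle, and pull $g$ back to it. Let $\chi$ equal $1$ near $0$ and $0$ near $1$, and let $\delta>0$ be small. Put $f=|v|^2+\delta\chi(|v|^2)g$ over the attracting components and $f=4-|v|^2+\delta\chi(|v|^2)g$ over the repelling ones. Close to an intermediate component put $f=2+\delta g+\langle Av,v\rangle$, where $A$ is a Hermitian endomorphism of the normal bundle which is nondegenerate of index $\kappa$ at the critical points of $g$. Extend $f$ invariantly with values in $(1,3)$, and make it Morse by a perturbation with compact support in $(M-F)/S^1$.
\end{proof}

Call a gradient-like field \emph{generic} if its restriction to $F$ is Morse-Smale and its stable and unstable manifolds are transverse at all points of $M-F$.

\begin{lemma}\label{transverse}
Every invariant Morse function has a generic gradient-like field. If it has a state in which all intermediate components are points, then it is Morse-Smale.
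\end{lemma}

\begin{proof}
Take any gradient-like field $\xi$. Make $\xi|_F$ Morse-Smale by a small perturbation away from the critical points, and extend the perturbation invariantly.

Now treat the critical values $c$ in increasing order. Let $V\subset M$ be a level slightly below $c$, and let $S$ be its intersection with the unstable manifolds of the critical orbits at level $c$. The equivariant diffeomorphisms $\psi$ of $V$ fixing $V\cap F$ pointwise form a Baire space. Cover $S-F$ and the free parts of the stable manifolds by countably many compact invariant pieces. For two such pieces, transversality of the $\psi$-image of the first to the second is an open condition on $\psi$. It is also dense, since it can be achieved by a small compactly supported isotopy of $(V-F)/S^1$, which lifts to $V$. So some $\psi$ close to the identity satisfies all these conditions. Insert an equivariant isotopy from the identity to $\psi$, fixing $V\cap F$, into the flow just above $V$, as in \cite[Lemma 4.7]{m}. This preserves $\xi|_F$ and the transversality obtained earlier.

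For the last assertion it remains to consider trajectories inside attracting and repelling components. There the stable manifold, respectively the unstable manifold, contains all normal directions. So transversality in $F$ implies transversality in $M$.
\end{proof}

From now on $f$ has state $\kappa$ and $\xi$ is generic. A set $L$ of critical orbits is a \emph{lower set} if every trajectory which starts in $L$ ends in $L$. The rearrangement theorem \cite[Theorem 4.1]{m} holds for invariant functions, with the same proof (compare \cite[Theorem 3.2]{ko}). Thus the critical orbits can be put in any order compatible with the trajectories, keeping $\xi$ and changing $f$ by constants near the critical orbits. In particular, a lower set $L$ can be made the set of critical orbits below a regular value $a$. Then $M_{\leq a}$ is an equivariant deformation retract of the union $M(L)$ of the stable manifolds of $L$.

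Let $L_j$ consist of the critical points in attracting components, the circles of index less than $j$, and the critical points of index at most $j+1$ in intermediate components.

\begin{lemma}\label{order}
The set $L_j$ is a lower set. It remains one after adding any circles of index $j$, or all circles of indices $j$ and $j+1$.
\end{lemma}

\begin{proof}
No trajectory leaves an attracting component or enters a repelling one. The stable manifold of an orbit of index $\lambda$ has codimension $\lambda$. Its unstable manifold has dimension $\lambda$ for a point and $\lambda+1$ for a circle. A nonempty intersection in $M-F$, for two different orbits, has dimension at least $2$, because the flow and $S^1$ both preserve it. Hence the index drops by at least $1$ along a trajectory from a circle, and by at least $2$ along a trajectory in $M-F$ from a fixed point. Inside $F$ it drops by at least $1$, since $\kappa$ is locally constant. The lemma follows.
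\end{proof}

A \emph{band} is a set $M_{[a,b]}$, with $a,b$ regular values, which contains no fixed critical point. By Lemma~\ref{order} we may arrange that the circles of indices $j$ and $j+1$ are exactly the critical orbits of a band lying directly above $L_j$. We call it the \emph{$j$-th band}.

A band may meet $F$. Remove from it the trajectories through a small open invariant tubular neighborhood of $F\cap M_b$ in $M_b$, and divide by $S^1$. The result is a compact $m$-dimensional cobordism $W$, the \emph{cobordism of the band}. It has ends $\p_\pm W$ and possibly a side boundary, which is a product. The ends have the same $\pi_0$ and $\pi_1$ as $Q_a$ and $Q_b$ by van Kampen's theorem, because the links $\CP^{r-1}$ are connected and simply-connected.

The function $f$ gives $W$ one handle for each critical circle. Conversely, any handle decomposition of $W$ relative to $\p_-W$ and the side comes from a Morse function equal to $f$ near $\p W$. This lifts to a new invariant Morse function on $M$. We change $f$ only in this way and by rearrangement, choosing a new generic field when needed. Thus \emph{the state, the fixed critical points and their indices never change.}

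\begin{lemma}\label{pione}
Let the regular value $a$ lie above the attracting components and below the repelling ones.
\begin{enumerate}
\item Up to homotopy, $Q_{\leq a}$ is obtained from $F_0$, and $Q$ from $Q_{\leq a}$, by attaching a $j$-cell for each circle of index $j$ passed, and cones on connected simply-connected spaces.
\item If all circles below $a$ have index at most $m-3$, then $Q_a\subset Q_{\leq a}$ induces bijections on $\pi_0$ and $\pi_1$. If moreover all circles of index at most $2$ lie below $a$, then $Q_a$ is connected and simply-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The critical points of the attracting components build $F_0$. Passing any other fixed critical point upwards attaches a cone on the join $S^{i-1}*\CP^{k-1}$ with $k\geq1$, which is connected and simply-connected. This proves (1). Passing a fixed critical point below $a$ downwards attaches a cone on $S^{i'-1}*\CP^{r-k-1}$ with $r-k\geq1$. Passing a circle of index $j$ downwards attaches an $(m-j)$-cell. This gives the first part of (2). The second part follows from (1) and $\pi_1(Q)=1$.
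\end{proof}

\section{Cancellation Theorems.}\label{cancellation}

In this section $W$ is a compact $m$-dimensional cobordism with a handle decomposition. We use the following classical facts. A product side boundary does not affect them, since the isotopies in their proofs are supported in the interiors of levels; see also \cite[Chapter 5]{w3}.

\begin{enumerate}
\item[(H1)] A cancelling pair of handles of indices $j,j+1$, with $0\leq j<m$, can be created. Two such handles whose belt and attaching spheres meet transversely in one point can be cancelled \cite[8.2, 5.4]{m}.
\item[(H2)] Let $m\geq5$, let $W$ have only $1$- and $2$-handles, let $\p_-W$ be connected and $\p_+W$ simply-connected. Then the $1$-handles can be replaced by equally many $3$-handles, keeping the number of $2$-handles \cite[proof of 8.1]{m}.
\item[(H3)] Let $W$ be connected, with handles of indices $j,j+1$ only, $2\leq j\leq m-3$. Then handle slides bring the incidence matrix to Smith normal form \cite[7.6]{m}.
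\item[(H4)] If in addition $j\leq m-4$, $\p_-W$ is simply-connected, and this matrix has an invariant factor $1$, then one handle of each index can be removed \cite[6.4]{m}.
\end{enumerate}

\begin{theorem}\label{twohandles}
Let $m\geq5$, and let $W$ be simply-connected, with $\p_-W$ connected and with only $2$- and $3$-handles. Put $G=\pi_1(\p_-W)$ and $H=H_2(W,\p_-W)$. Assign to a based $2$-handle the pair in $G\times H$ formed by its attaching loop and its core.
\begin{enumerate}
\item The $2$-handles form a generating system.
\item Given $l$ pairs $(\gamma_i,x_i)$ with $\p x_i=[\gamma_i]$, one can add $l$ handles of index $2$ and $l$ of index $3$ to the decomposition so that the new $2$-handles represent these pairs.
\item If $m\geq6$, then $W$ has a decomposition into $2$- and $3$-handles with exactly $w(G,H)$ handles of index $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The attaching loops normally generate $G$ since $\pi_1(W)=1$, and the cores generate $H$. This is (1).

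Let $\Gamma=\{(\gamma,x)\in G\times H:\p x=[\gamma]\}$, and let $N$ be the normal closure in $\Gamma$ of the pairs of the $2$-handles. Since $N$ maps onto $G$, the group $\Gamma/N$ is a quotient of $1\times\ker\p$ and is abelian. So $N$ contains $[\Gamma,\Gamma]=[G,G]\times0$, which is the kernel of $\Gamma\to H$. Since $N$ also maps onto $H$, we get $N=\Gamma$. The $2$-handle of a new cancelling pair represents $(1,0)$. Sliding it over an old $2$-handle along a suitable arc multiplies its pair by any chosen conjugate of the old pair or of its inverse. This proves (2).

For (3), apply (2) to a generating system of size $w(G,H)$, and attach the new $2$-handles first. Let $W'$ be the rest of $W$. Then $\p_-W'$ is simply-connected, because the $\gamma_i$ normally generate $G$. Also $H_2(W',\p_-W')=H/\langle x_i\rangle=0$. So the incidence matrix of $W'$ is onto, and (H4) removes all $2$-handles of $W'$.
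\end{proof}

For $m=5$ we need a substitute for (H4). Call a closed oriented $4$-manifold \emph{standard} if it is a connected sum, possibly empty, of copies of $\CP^2$, $\CPb$ and $S^2\times S^2$. Since $\CP^2\#(S^2\times S^2)\cong2\CP^2\#\CPb$, a standard manifold is determined by its intersection form. Surgery on a circle in it adds an $S^2$-bundle over $S^2$ as a summand. The result is standard, and both $b^+$ and $b^-$ grow by one.

\begin{theorem}\label{product}
Let $Z$ be a smooth $h$-cobordism between standard $4$-manifolds $V$ and $V'$. Then $Z$ is a product, unless one of $b^\pm(V)$ is $1$ and the other is at least $10$.
\end{theorem}

\begin{proof}
By Kreck \cite{kr}, the smooth $h$-cobordisms between two closed simply-connected $4$-manifolds, up to diffeomorphism relative to the boundary, correspond bijectively to the isometries of their intersection forms. As $V\cong V'$, it suffices to know that every isometry of $H_2(V)$ is induced by a diffeomorphism. Wall \cite{w1} proved this for $V=V_0\#(S^2\times S^2)$ when $V_0$ is indefinite or $b_2(V_0)\leq8$. In the remaining cases $V$ is definite or is $\CP^2\#\CPb$. The isometries are then signed permutations of the standard basis, and are induced by permuting summands and by complex conjugations.
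\end{proof}

\begin{lemma}\label{ruled}
Let $P$ be an oriented linear $S^2$-bundle over a closed oriented surface of genus $d$. Surgery on $2d$ circles representing the standard generators of $\pi_1(P)$, with any framings, gives an $S^2$-bundle over $S^2$.
\end{lemma}

\begin{proof}
The associated $D^3$-bundle has one $0$-handle, $2d$ handles of index $1$ and one $2$-handle. Homotopic links in a $4$-manifold are isotopic. So we may assume that the circles miss the $2$-handle and that each runs once over its own $1$-handle and over no other. Then $2$-handles attached along them cancel the $1$-handles, and $D^5$ with one $2$-handle remains.
\end{proof}

\section{Equivariant Homology and Morse Theory.}\label{homology}

\begin{lemma}\label{local}
Let $a<b$ be regular values. If the only critical orbit in $M_{[a,b]}$ is a fixed point, then $I_*(M_{\leq b},M_{\leq a})=0$. If $M_{[a,b]}$ is a band with cobordism $W$, then $I_*(M_{\leq b},M_{\leq a})\cong H_*(W,\p_-W)$.
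\end{lemma}

\begin{proof}
Up to equivariant homotopy, $M_{\leq b}$ is $M_{\leq a}$ with the unstable disc bundles attached \cite{was}. In the first case, (\ref{sequence}) and the five lemma let us replace the pair by the disc and sphere of $\RR^i\times\CC^k$, where $k=\kappa(p)$. Its equivariant homology is
$$
H_*(D^i,S^{i-1})\otimes H_*(\CP^\infty,\CP^{k-1}),
$$
with basis $[D^i]\times\zeta_l$, $l\geq k$. Since $p\in F_l$ exactly when $l\geq k$, the first map in (\ref{sequence}) is an isomorphism. In the second case $f|_F$ has no critical value in $[a,b]$, so the first term of (\ref{sequence}) vanishes. The unstable discs are free, and their quotients are the cores of the handles of $W$.
\end{proof}

\begin{theorem}\label{complex}
The groups $I_j$ are the homology of a complex $C_*$, where $C_j$ is free on the circles of index $j$, and $C_{j+1}\to C_j$ is the incidence matrix of the cobordism of the $j$-th band.
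\end{theorem}

\begin{proof}
Filter $M$ by $M(L_0)\subset\dots\subset M(L_{m+1})\subset M$. By Lemma~\ref{local}, enlarging a lower set by fixed points does not change $I_*$. Hence $I_*(M(L_0))=0$ and $I_*(M,M(L_{m+1}))=0$, while $I_*(M(L_{j+1}),M(L_j))$ is the group $C_j$, concentrated in degree $j$. As in cellular homology, the connecting maps of triples make $C_*$ a complex with homology $I_*$. The three lower sets given by the bottom, middle and top of the $j$-th band are contained in $L_j$, $L_{j+1}$, $L_{j+2}$ and differ from them only by fixed points. So the connecting map can be computed in the band.
\end{proof}

Let $\rho_j$ be the rank of $C_{j+1}\to C_j$. This map has exactly $\tau_j$ invariant factors different from $0$ and $1$. Therefore
\begin{equation}\label{ranks}
\cC_f=\sum_j\beta_jt^j+(1+t)\sum_j\rho_jt^j,\qquad \rho_j\geq\tau_j ,
\end{equation}
and $\rho_j>\tau_j$ if and only if there is an invariant factor $1$. This proves Theorem~\ref{inequalities}.

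The incidence numbers count trajectories in the oriented manifold $(M-F)/S^1$. So the complex of $-f$ is, up to signs, the transpose of the complex of $f$. Marking the numbers of $-f$ and $\kappa^*$ by a star, we get
\begin{equation}\label{duality}
\beta_j^*=\beta_{m-j},\qquad\tau_j^*=\tau_{m-1-j},\qquad\rho_j^*=\rho_{m-1-j}.
\end{equation}

In low degrees (\ref{sequence}) reads $0\to I_1\to H_0(F_0)\to\ZZ\to I_0\to0$. Thus $\tau_0=\tau_1=0$, and $(\beta_0,\beta_1)$ is $(1,0)$ if $F_0$ is empty and $(0,b_0(F_0)-1)$ otherwise. Call $f$ \emph{reduced} if $c_0=\beta_0$ and $c_1=\beta_1$, or equivalently $\rho_0=\rho_1=0$.

\begin{lemma}\label{reduced}
{\rm(1)} If $m\geq3$, one can achieve $c_0=\beta_0$ by cancelling circles of indices $0$ and $1$.

{\rm(2)} If $m\geq5$, one can then make $f$ reduced by replacing circles of index $1$ with circles of index $3$.

{\rm(3)} Let $m\geq5$, let $f$ be reduced, and let $W$ be the cobordism of the band containing the circles of indices $2$ and $3$. Then $W$ satisfies the assumptions of Theorem~\ref{twohandles}, with $G\cong G_\kappa$ and $H\cong I_2$ compatibly with $\p$.
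\end{lemma}

\begin{proof}
Form a graph whose vertices are the components of $F_0$ and the circles of index $0$, and whose edges are the circles of index $1$. It is connected by Lemma~\ref{pione}(1). If a circle of index $0$ is not the only vertex, some edge joins it to another vertex. This circle and this edge cancel in the $0$-th band by (H1). Repeating this proves (1).

A spanning tree now has $\beta_1$ edges. Put these circles directly above $L_1$, and put the other circles of index $1$ and all circles of index $2$ in a band above them. By Lemma~\ref{pione}, the cobordism of this band has connected lower end and simply-connected upper end. So (H2) proves (2).

In (3) the graph is a tree, so Lemma~\ref{pione} shows that $\p_-W$ is connected with fundamental group $G_\kappa$. It also shows that the middle level of $W$ is simply-connected. Hence so is $W$, which is obtained from that level by attaching cells of dimension at least $3$. Let $A\subset B$ be the sublevel sets bounding the band. As $\rho_1=0$, the maps
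$$
I_2\longleftarrow I_2(B)\longrightarrow I_2(B,A)=H
$$
are isomorphisms, each group being the cokernel of $C_3\to C_2$. A class in $I_2(B)$ is given by a $1$-cycle $y$ in $F_0$ and a $2$-chain with boundary $\pm y\times\zeta_0$. Its images in $H_1(F_0)$ and in $H_1(\p_-W)=H_1(A/S^1)$ are $[y]$ and $\pm[y]$. The sign is universal and can be absorbed in the isomorphism $H\cong I_2$.
\end{proof}

The state $\kappa=r$ is the one relevant to perfect functions. Let $P_Y$ denote the Poincar\'e polynomial of a space $Y$.

\begin{lemma}\label{split}
Let $\kappa=r$ and $X=(M-F)/S^1$. Then $I_*\cong H_*(X)$. The action is torsion-free if and only if $H_*(X)$ and $H_*(F)$ are torsion-free, and
\begin{equation}\label{poincare}
\pP=P_X+\sum_N\frac{t^{2r(N)}P_N}{1-t^2},
\end{equation}
where $N$ runs over the components of $F$.
\end{lemma}

\begin{proof}
Here $M(L_{m+1})=M-F$. So the composition $H_*(X)=H_*^{S^1}(M-F)\to H_*^{S^1}(M)\to I_*$ is an isomorphism. Hence (\ref{sequence}) splits, and
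$H_j^{S^1}(M)\cong H_j(X)\oplus\bigoplus_iH_{j-2i}(F_i)$.
\end{proof}

\section{Proofs of the main theorems.}\label{proofs}

\begin{proof}[Proof of Theorems \ref{high} and \ref{minimal}]
Here $m\geq6$.

\smallskip\noindent{\bf Lower bound.}
By Lemma~\ref{reduced}, any $f$ of state $\kappa$ can be made reduced without changing $c_2$. Theorem~\ref{twohandles}(1) then gives $c_2\geq w(G_\kappa,I_2)$. For the original $f$, this and the same inequality for $-f$ say that
$$
\rho_1+\rho_2\geq\tau_1+\tau_2+e(\kappa),\qquad
\rho_{m-3}+\rho_{m-2}\geq\tau_{m-3}+\tau_{m-2}+e(\kappa^*).
$$
The four indices are distinct, and $\rho_j\geq\tau_j$ for all other $j$. Setting $t=1$ in (\ref{ranks}) gives the bound.

\smallskip\noindent{\bf Construction.}
Start with the function of Lemma~\ref{start}. Make $f$ reduced, and then make $-f$ reduced. The second step affects only indices at least $m-3$, so $f$ stays reduced. By Theorem~\ref{twohandles}(3) and Lemma~\ref{reduced}(3) we can arrange $c_2=w(G_\kappa,I_2)$, changing only $c_2$ and $c_3$. Do the same for $-f$. This changes only $c_{m-2}$ and $c_{m-3}$, and so keeps $c_2$. By (\ref{ranks}) and (\ref{duality}) we now have
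$$
\rho_0=\rho_1=\rho_{m-2}=\rho_{m-1}=0,\qquad\rho_2=\tau_2+e(\kappa),\qquad\rho_{m-3}=\tau_{m-3}+e(\kappa^*).
$$
Suppose that $\rho_j>\tau_j$ for some $3\leq j\leq m-4$. The incidence matrix of the $j$-th band then has an invariant factor $1$, and the lower end of its cobordism is simply-connected by Lemma~\ref{pione}(2). So (H4) removes one circle of each of the indices $j$ and $j+1$. By (\ref{ranks}), this lowers $\rho_j$ by one and keeps the other ranks. Repeat until $\rho_j=\tau_j$ for all $3\leq j\leq m-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}(a)]
Start with the function of Lemma~\ref{start}, and leave it unchanged on the tubular neighborhoods of the attracting and repelling components.

If $\dim M\leq3$, there are no intermediate components, and $Q$ is an interval, a disc or a $2$-sphere. In each case $f$ can be chosen with at most one critical circle, or with two of indices $0$ and $2$. Then all $\rho_j$ vanish.

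Let $\dim M=4$. The complement in $Q$ of a neighborhood of $F$ is a compact simply-connected $3$-manifold, so its boundary consists of $2$-spheres. The intermediate components are points of index $2$, and passing one replaces a disc in the level by a disc. Apply Lemma~\ref{reduced}(1) to $f$ and to $-f$, and choose spanning trees for both. The level directly above $L_1$ and the first tree is a connected sum of $2$-spheres, hence a $2$-sphere. The same holds for the level directly below the second tree. The cobordism between these levels is simply-connected by van Kampen's theorem, so it is $S^2\times[0,1]$ by Perelman's theorem. Remove its critical points. Then $c_j=\beta_j$ for all $j$.
\end{proof}

In dimension $6$ we need to know the levels. Orient the levels of $Q$ as boundaries of sublevel sets, with the convention that an isolated minimum $p$ creates $\epsilon(p)\CP^2$, where $-\CP^2=\CPb$.

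\begin{lemma}\label{blowup}
Let $\dim M=6$. Passing an isolated fixed point $p$ of index $2$ upwards adds a connected summand $\epsilon(p)\CP^2$ to the level. For isolated $p$ of index $0$ or $2$, a line in its summand is the quotient of the boundary of a linear $4$-disc in the stable manifold of $p$. The Euler class of the action is $\pm1$ on this line, and the line represents $\pm p\times\zeta_1$ in $H_2^{S^1}(M)$.
\end{lemma}

\begin{proof}
For index $2$, conjugate the coordinate $z$ of the standard chart. The weights become $(-1,1,1)$, and $f-f(p)=-|z|^2+|z'|^2$ is the moment map. Its reduced spaces are $\CC^2$ below $0$ and the blow-up of $\CC^2$ above $0$, with exceptional line $\{z=0\}$. The conjugation reversed the orientation, so the summand is $\epsilon(p)\CP^2$. For either index, the action over the line is the Hopf fibration, which gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}(b)]
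Here $m=5$. Start as in part (a), and make $f$ and then $-f$ reduced. Let $W$ be the cobordism of the band containing the circles of indices $2$ and $3$. This band does not meet $F$. By (\ref{ranks}), our task is to achieve $\rho_2=\tau_2$, respectively $\rho_2=\tau_2+1$.

By Lemma~\ref{blowup}, $\p_-W$ is the connected sum of $n_+\CP^2$, $n_-\CPb$ and one $S^2$-bundle over each attracting surface. Put $l=b_1(F_0)$. Use Theorem~\ref{twohandles}(2) to create $l$ \emph{special} $2$-handles attached along the standard generators of the surface groups, and attach them first. By Lemma~\ref{ruled}, the level above them is standard with $b^\pm=n_\pm+s$. Turn the rest of $W$ upside down and do the same. This gives special $3$-handles, attached last. Let $W'$ be the cobordism formed by the handles which are not special. Both its ends are standard.

The map $C_2\to H_1(\p_-W)\cong\ZZ^l$ kills the image of $C_3$ and sends the special $2$-handles to a basis. So their rows in the incidence matrix of $W$ are integer combinations of the other rows. Dually, the columns of the special $3$-handles are integer combinations of the other columns. Hence the matrices of $W$ and $W'$ have the same nonzero invariant factors. Of these, $u=\rho_2-\tau_2$ are equal to $1$.

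Diagonalize the matrix of $W'$ by (H3). Take the $u$ pairs of handles with entry $1$, and attach them after the other $2$-handles and before the other $3$-handles. They form an $h$-cobordism $Z$. Each end of $Z$ is obtained from an end of $W'$ by surgeries on circles, and so is standard. Since $c_2=\beta_2+\tau_2+u$, the number of surgeries on the lower side is $\beta_2+\tau_2-l$. Thus the lower end of $Z$ has $b^\pm=n_\pm+h$.

If $\kappa$ is not exceptional, $Z$ is a product by Theorem~\ref{product}. Removing its handles gives $\rho_2=\tau_2$, and (H1) then gives $\rho_2=\tau_2+1$ as well. If $\kappa$ is exceptional, ensure $u\geq1$ by (H1), and form $Z$ from only $u-1$ of the pairs. Its lower end now has $b^\pm=n_\pm+h+1\geq2$. So $Z$ is a product, and removing its handles gives $\rho_2=\tau_2+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
By (\ref{excess}) and the theorems just proved, $\sS_\kappa$ is realized. By (H1) we can add any $(1+t)q$, and Lemma~\ref{transverse} gives the Morse-Smale property. By (\ref{sequence}), the stated condition on homology is equivalent to $I_*=0$.
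\end{proof}

\begin{proof}[Proof of Theorem \ref{perfect}]
Let $f$ be a perfect invariant Morse function. For each prime $\ell$, the equivariant Morse inequalities bound $\dim H_j^{S^1}(M;\ZZ/\ell)$ by the coefficient of $t^j$ in $\mM_f=\pP$. So the action is torsion-free. Multiply $\mM_f=\pP$ by $1-t^2$ and set $t=1$. By (\ref{poincare}), $f|_F$ has $\sum_jb_j(F)$ critical points, so it is perfect. This half of the proof holds in every dimension.

Conversely, let the action be torsion-free, and let $g$ be a perfect Morse function on $F$. Take $\kappa=r$. Each component $N$ of $F$ carries one minimum of $g$ and $b_1(N)$ critical points of index $1$, so $\pi_1(N)$ is generated by $b_1(N)$ elements. By (\ref{excess}), $e(\kappa)=e(\kappa^*)=0$. In dimension $6$ we have $n_+=n_-=0$, so $\kappa$ is not exceptional. By Theorems~\ref{high} and \ref{low}, there is $f$ of state $\kappa$ with $\cC_f=\sS_\kappa$ such that $f|_F$ has the critical points and indices of $g$. Lemma~\ref{split} gives $\sS_\kappa=P_X$, and then $\mM_f=\pP$ by (\ref{poincare}). Finally, $f$ is Morse-Smale by Lemma~\ref{transverse}.
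\end{proof}

\section{The excluded cases.}\label{examples}

\begin{proof}[Proof of Theorem \ref{low}(c)]
Let $V=\CP^2\#k\CPb$, with standard basis $E_0,\dots,E_k$ of $H_2(V)$, where $E_0^2=1$, and canonical class $K=-3E_0+E_1+\dots+E_k$. Put
$$
\phi=3E_0-E_1-\dots-E_9,\qquad v=E_1-E_9-2E_{10}.
$$
Since $\phi^2=\phi\cdot v=0$ and $v^2=-6$, the map
$$
T(x)=x+(x\cdot\phi)v-(x\cdot v)\phi+3(x\cdot\phi)\phi
$$
is an isometry. The class $A=T(E_0)=E_0+3v+9\phi=\sum a_iE_i$ satisfies $A^2=1$, $A\cdot E_0=28$ and $K\cdot A=3$.

We use the adjunction inequality of Li and Liu \cite{ll}: in a closed symplectic $4$-manifold with $b^+=1$, a smoothly embedded connected surface $\Sigma$ with $\Sigma^2\geq0$ and positive symplectic area satisfies $2\,{\rm genus}(\Sigma)-2\geq\Sigma^2+K\cdot\Sigma$. The class $A$ lies in the same component of the positive cone as $E_0$, so it has positive K\"ahler area. Hence it is not represented by an embedded sphere. Neither is any class $\sum\pm a_iE_i$, because sign changes are induced by diffeomorphisms.

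Build an $S^1$-manifold $B$ from the linear disc in $\CC^3$, with center $p_0$, by attaching $k$ handles $D(\CC)\times D(\CC^2)$ along free orbits, with centers $p_1,\dots,p_k$. Choose the attaching maps so that $\epsilon(p_0)=1$ and $\epsilon(p_i)=-1$ for $i\geq1$. By Lemma~\ref{blowup} and sign changes, we can identify $\p B/S^1$ with $V$ so that the Euler class $\eta$ is $-1$ on $E_7,E_8,E_9$ and $1$ on the other $E_i$. Then $\eta(\phi)=\eta(v)=0$, so $\eta\circ T=\eta$.

By \cite{w2,kr} there is an $h$-cobordism $Z$ from $V$ to $V$ in which a class $x$ at the top is homologous to $T(x)$ at the bottom. Since $\eta\circ T=\eta$, some principal circle bundle over $Z$ restricts to $\p B$ at both ends. Close it by $B$ at the bottom and by a copy $B'$, with fixed points $p_i'$, at the top. The resulting manifold $M$ is simply-connected. Put $\kappa(p_0)=0$, $\kappa(p_0')=3$, and $\kappa(p_i)=1$, $\kappa(p_i')=2$ for $i\geq1$.

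By Lemma~\ref{local}, $I_*=H_*(Z,V)=0$. So $\sS_\kappa=0$, and by (\ref{sequence}) the classes $p_i\times\zeta_1$ form a basis of $H_2^{S^1}(M)$. By Lemma~\ref{blowup} and the choice of $Z$,
$$
p_0'\times\zeta_1=\sum_i\pm a_i\,(p_i\times\zeta_1).
$$
Suppose that $f$ has state $\kappa$ and no critical circles. After rearrangement, a level $Y\subset Q$ separates the $p_i$ from the $p_i'$. By Lemma~\ref{blowup}, $Y\cong V$, with $E_i$ mapping to $\pm p_i\times\zeta_1$. The same lemma applied to $-f$ gives an embedded sphere in $Y$ which maps to $\pm p_0'\times\zeta_1$. Its class is therefore $\sum\pm a_iE_i$, a contradiction.
\end{proof}

Now let $X$ be a compact simply-connected manifold with nonempty connected boundary $N$. The circle acts semi-freely on the simply-connected manifold $M_X=(X\times S^1)\cup(N\times D^2)$, with fixed set $N$.

\begin{lemma}\label{barrier}
If $M_X$ has a perfect invariant Morse function, then $X$ has a handle decomposition with $b_j(X)$ handles of index $j$ for every $j$.
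\end{lemma}

\begin{proof}
The orbit space is diffeomorphic to $X$, with the squared normal radius as boundary coordinate, and the perfect function $f$ descends to a smooth function on it. Choose a defining function $y\geq0$ of $\p X$ which equals the squared normal radius in the standard charts. For small $\delta>0$ consider the proper function $f-\delta\log y$ on the interior of $X$. It has one nondegenerate critical point near each critical circle, of the same index. It has none near a regular point of $f|_N$, where $df$ and $dy$ are independent. In a standard chart it equals
$$
f(p)-|x|^2+|x'|^2\pm y-\delta\log y .
$$
This has one critical point, of index $\sigma(p)$, if $p$ has normal index $0$, and none otherwise. So $X$ has a handle decomposition counted by $D=\cC_f+\sum t^{\sigma(p)}$, the sum being over the points of normal index $0$. As $f|_N$ is perfect, $\mM_f=D+t^2P_N/(1-t^2)$. By (\ref{poincare}), $D=P_X$.
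\end{proof}

\begin{example}
\emph{Theorem~\ref{perfect} fails for $\dim M=6$ and $\dim F=4$.} Baykur \cite{bay} constructed a $4$-manifold $N$ with a perfect Morse function which is homeomorphic but not diffeomorphic to $\#_d(S^2\times S^2)$, with $d=271$. By \cite{w2} the two are $h$-cobordant. Glue an $h$-cobordism to the boundary sum of $d$ copies of $S^2\times D^3$. This gives $X\simeq\bigvee_dS^2$ with $\p X=N$. The action on $M_X$ is torsion-free by Lemma~\ref{split}. If $M_X$ had a perfect invariant Morse function, $X$ would be $D^5$ with $d$ handles of index $2$. Then $N$ would be a connected sum of $S^2$-bundles over $S^2$, all trivial because $N$ is spin. This contradicts the choice of $N$.
\end{example}

\begin{example}
\emph{Dimension $5$.} Let $\Sigma$ be a smooth homotopy $4$-sphere, and let $X$ be the complement of an open ball in it. The action on $M_X$ is torsion-free with fixed set $S^3$. If $M_X$ has a perfect invariant Morse function, then $X\cong D^4$, and $\Sigma\cong S^4$ by Cerf's theorem \cite{ce}. So every exotic $4$-sphere gives a counterexample to Theorem~\ref{perfect} in dimension $5$. Exotic $4$-spheres have recently been announced by OpenAI, as reported in \cite{fq}. None of our results depends on that announcement.
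\end{example}

\begin{example}
\emph{Theorem~\ref{perfect} fails without semi-freeness, even for finite $F$.} Let $S^1$ act on $S^8\subset\CC^4\times\RR$ with weights $(2,2,2,1)$. An orbit with stabilizer $\ZZ/2$ has a neighborhood $S^1\times_{\ZZ/2}D^7$, where the involution fixes $D^5$. Choose a compact contractible $6$-manifold $C$ such that $\pi_1(\p C)$ needs at least five generators; a boundary sum of five copies of one with non-simply-connected boundary \cite{ke} will do. The homotopy sphere $\Sigma=\p(C\times D^2)$ has an involution with fixed set $\p C$. Replace the slice $D^7$ by the equivariant connected sum $D^7\#\Sigma$, and call the result $M$.

The equivariant collapsing map $M\to S^8$ is a homotopy equivalence. So $M$ is simply-connected, and the action is torsion-free with $\pP=(1+t^8)/(1-t^2)$. There are two fixed points $p,p'$. A perfect function would therefore have $(\sigma(p)+\sigma(p')-8)/2\leq4$ critical circles. But any invariant Morse function restricts to one on $M^{\ZZ/2}$, whose critical circles are critical in $M$. The orbit space of $M^{\ZZ/2}$ has fundamental group $\pi_1(\p C)$. By the cell structure of Lemma~\ref{pione}(1), the restriction has at least five critical circles of index $1$.
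\end{example}

\begin{remark}
We have not determined the least number of critical circles in dimension $5$, nor in dimension $6$ when $F$ has a $4$-dimensional component or an intermediate surface. For the exceptional states of Theorem~\ref{low}(b), we have shown only that it is $\sS_\kappa(1)$ or $\sS_\kappa(1)+2$, and that the larger value occurs.
\end{remark}

\end{document}
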